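# The Hagedorn transition for S-matrices with CDD factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fermionic thermodynamic Bethe ansatz (TBA) equation of a scalar S-matrix with at least two CDD factors and no bound states. We prove that it has the behaviour observed numerically by Al. Zamolodchikov and by Camilo, Fleury, Lencsés, Negro and A. Zamolodchikov. Real solutions exist precisely from a critical radius $R_*$ onwards, the energy has a square-root singularity at $R_*$, and secondary solutions exist at all larger radii. We then count the solutions of the Bethe–Yang equations on a circle of arbitrary fixed length. The number with energy at most $E$ is asymptotic to an explicit multiple of $E^{-3/2}e^{R_*E}$.

## 1. Introduction

The basic examples of factorised scattering with one particle of unit mass and no bound states are the finite products of CDD factors
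$$S(\theta)=-\prod_{p=1}^N\frac{ia_p-\sinh\theta}{ia_p+\sinh\theta},\qquad K=\frac{S'}{2\pi iS}=\frac1\pi\sum_{p=1}^N\frac{a_p\cosh\theta}{\sinh^2\theta+a_p^2}.\tag{1.1}$$
Here $\operatorname{Re}a_p>0$, and the collection $\{a_p\}$ is invariant under conjugation. A *Bethe state* on a circle of length $\ell$ is a finite set of distinct real rapidities satisfying
$$e^{i\ell\sinh\theta_j}\prod_{k\ne j}S(\theta_j-\theta_k)=1.\tag{1.2}$$
Its energy is $\sum\cosh\theta_j$. The thermodynamics of these states at inverse temperature $R$ leads to the TBA equation [YY, Z],
$$\epsilon=R\cosh\theta-K*L,\qquad L=\log(1+e^{-\epsilon}),\qquad \mathcal E=-\frac1{2\pi}\int L\cosh\theta\,d\theta .\tag{1.3}$$
By a solution we always mean a real one with $L$ integrable.

For $N=1$ one obtains the sinh-Gordon and staircase models, where the iterative solution of (1.3) converges for all $R$. Rigorous existence and uniqueness results for TBA equations are given in [FKS, HR], under assumptions which exclude $N\ge2$. In the early 1990s Al. Zamolodchikov noticed that with more factors the iteration breaks down at a positive radius, apparently through a square-root singularity. This unpublished work is reported in [CFLNZ]; see [MS] for a bosonic analogue. The question became prominent when CDD factors were identified with generalised $T\bar T$ deformations [SZ].

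For $N=2$, the authors of [CFLNZ] found numerically a second branch of solutions, which meets the first at $R_*$ and has asymptotically linear energy. They interpreted the singularity as the sign of a Hagedorn density of states, and suggested that the same happens for larger $N$. Further numerical and formal results appear in [CNS, EUV]. To our knowledge these statements have not been proved.

We prove them for every even kernel which is holomorphic in a strip around $\mathbb R$ and satisfies
$$|K(\theta)|\le Ce^{-|\operatorname{Re}\theta|}\ \text{in the strip},\qquad K\ge C^{-1}e^{-|\theta|}\ \text{on }\mathbb R,\qquad N=\int K>1.\tag{1.4}$$
This includes (1.1) for all $N\geq 2$ and all parameters. For a general kernel we put $\Phi(\theta)=\int_0^\theta K$ and $S=-e^{2\pi i\Phi}$. There are three results.

**The turning point.** Given a solution, write $f=(1+e^\epsilon)^{-1}$.

**Theorem 1.1.** *There is $R_*>0$ such that (1.3) has no solution for $R<R_*$ and exactly one for $R=R_*$. For $R>R_*$ iteration from $R\cosh\theta$ converges to a solution which is analytic in $R$.*

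*At $R_*$ there is a unique bounded $h>0$ with $h=K*(fh)$ and $\int fh=1$. Set*
$$\kappa=\int fh\cosh\theta,\qquad \chi=\int f(1-f)h^3,\qquad \beta=\frac{\kappa^{3/2}}{\pi\sqrt{2\chi}} .$$
*For $R$ slightly above $R_*$ there are exactly two solutions. They are given by one convergent power series in $\pm\sqrt{R-R_*}$, and*
$$\mathcal E=\mathcal E_*\pm\beta\sqrt{R-R_*}+O(R-R_*).$$

The iterative solution is called *primary* and has the upper sign. All other solutions are called *secondary*.

**The secondary branch.** The second solution persists at every larger radius.

**Theorem 1.2.**

1. *For every $R>R_*$ there is a secondary solution. All secondary solutions satisfy $C^{-1}R\le-\mathcal E\le CR$.*
2. *If $K$ is log-concave, the secondary solution is unique for every $R>R_*$.*
3. *If $K$ is nonincreasing on $(0,\infty)$, it is unique for large $R$, and $\mathcal E=e_\infty R+O(R^{-3})$ with $e_\infty<0$.*

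For the kernels (1.1), part (3) applies when all $a_p\in(0,\sqrt2]$, and part (2) when all $a_p\in[\sqrt3/2,1]$. The large $R$ expansion was studied formally in [CFLNZ, CNS].

**The density of states.** Our main result is the following.

**Theorem 1.3.** *Fix $\ell>0$, and let $\mathcal N_\ell(E)$ be the number of Bethe states with energy at most $E$. As $E\to\infty$,*
$$\mathcal N_\ell(E)\sim\frac{\ell\beta\,e^{-\ell\mathcal E_*}}{2\sqrt\pi\,R_*}\;E^{-3/2}e^{R_*E}.$$
*In particular the partition function of the Bethe states converges if and only if $R\ge R_*$.*

A formal inverse Laplace transform of $e^{-\ell\mathcal E(R)}$ predicts this formula. However, (1.3) is derived in the limit $\ell\to\infty$, whereas here $\ell$ is fixed. Our proof is a direct count. The idea is that the critical solution of (1.3) defines a product measure on the quantum numbers, and the Boltzmann weight differs from this measure by the exponential of a quadratic form. The resulting Gaussian integral can be evaluated because two Fredholm determinants cancel.

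A cancellation of this kind is known formally for $\ell\to\infty$, from work of Woynarovich [W] and Pozsgay [P]. The closest rigorous work we know is the large deviation analysis of the Bose gas in [DLP]. Counting by conditioning a product measure is familiar from the theory of partitions [F].

**Scope.** We count solutions of (1.2), and make no claim about wrapping corrections or an underlying field theory. Bosonic statistics and bound states are not treated. For general kernels we do not determine the number of secondary solutions; the numerics in [EUV] suggest that there can be several.

**Plan of the paper.** Section 2 contains the linearisation and an a priori bound. Theorems 1.1, 1.2 and 1.3 are proved in Sections 3, 4 and 5 respectively. Section 5 does not use Section 4.

## 2. The TBA operator

### 2.1. Linearisation

We write $c=\cosh\theta$, $g(x)=\log(1+e^x)$ and $\langle\phi,\psi\rangle=\int\phi\psi$. Put
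$$u=Rc-\epsilon,\qquad v=-\epsilon,\qquad\text{so that}\quad L=g(v),\quad f=g'(v).$$
Then (1.3) is the fixed point equation
$$u=T_R(u):=K*g(u-Rc),\qquad u\in C_b(\mathbb R).$$
The map $T_R$ is compact and order preserving, and it is real analytic in $(R,u)$. By (1.4) we have $|K^{(j)}|\le C_jK$. Hence every solution satisfies $|u^{(j)}|\le C_ju$.

The derivative of $T_R$ is $A\phi=K*(f\phi)$. Its nonzero spectrum, with multiplicities, is that of the compact self-adjoint operator $\sqrt f\,K\sqrt f$ on $L^2$. Let $\mu_1>\mu_2$ be the two largest min-max values of this operator. Since $K>0$, the eigenvalue $\mu_1$ of $A$ is simple, with an eigenfunction $h>0$. We set $\rho=fh$ and normalise $\int\rho=1$. Then
$$\langle\rho,A\phi\rangle=\mu_1\langle\rho,\phi\rangle.$$

### 2.2. A priori bound

**Lemma 2.1.** *There is $C$ such that every solution satisfies $R\ge C^{-1}$ and $\|u\|_\infty\le CR$.*

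*Proof.* Since $N>1$, the convolution operator restricted to a long interval has an eigenvalue $m>1$ with a positive continuous eigenfunction $\psi$. Extend $\psi$ by zero. Its translates satisfy $K*\psi_t\ge m\psi_t$, so
$$\langle\psi_t,u\rangle\ge m\langle\psi_t,L\rangle\ge m\langle\psi_t,u-Rc\rangle.$$
It follows that $\langle\psi_t,L\rangle\le\langle\psi_t,u\rangle\le CR\cosh t$. As $L\ge g(-Rc)$, this bounds $R$ from below. Together with $|u'|\le Cu$ it also gives $u\le CRc$.

Suppose that a sequence of solutions has maxima $M_k=u_k(\theta_k)$ with $M_k/R_k\to\infty$. Then $M_k\to\infty$ and $|\theta_k|\to\infty$. By reflection we may assume $\theta_k\to+\infty$. Along a subsequence,
$$R_ke^{\theta_k}/(2M_k)\to\alpha\in(0,\infty],\qquad u_k(\theta_k+\cdot)/M_k\to U$$
locally uniformly, with $U(0)=1$. Dominated convergence gives $U=K*V$, where $V=(U-\alpha e^\theta)_+$. Thus $\alpha<\infty$ and $U\le\min(1,C\alpha e^\theta)$, so $V$ is Lipschitz and integrable. Since $K'$ is odd,
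$$\alpha\langle V,e^\theta\rangle=\langle V,K'*V\rangle-\langle V,V'\rangle=0 .$$
Hence $V=0$, which contradicts $U(0)=1$. ∎

## 3. The turning point

In this section we prove Theorem 1.1. With Lemma 2.1 available, we can follow the classical method for convex positive operators [A, CR].

### 3.1. The primary branch

For large $R$ we have $T_R(1)\le1$. A solution $u$ at radius $R'$ satisfies $T_R(u)\le u$ for $R>R'$. In either situation the iterates $T_R^k(0)$ increase to the smallest solution $u_R$. So $u_R$ exists for all $R>R_*$, where $R_*>0$ is the infimum of the radii admitting a solution.

**Lemma 3.1.** *For $R>R_*$ the primary solution has $\mu_1<1$, and every secondary solution has $\mu_1>1$.*

*Proof.* Take $R_*<R'<R$ and $\phi=u_{R'}-u_R\ge0$. Linearising at $u_R$, convexity of $g$ gives $\phi\ge A(\phi+(R-R')c)$. Pairing with $\rho$ gives $\mu_1<1$.

If $u$ is secondary, put $\phi=u-u_R\ge0$ and linearise at $u$. Strict convexity gives $\phi<A\phi$, so $\mu_1>1$. ∎

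The implicit function theorem and Lemma 3.1 show that $u_R$ is analytic in $R$.

### 3.2. The square root

As $R\downarrow R_*$, Lemma 2.1 and compactness show that $u_R$ increases uniformly to a solution $u_*$. It has $\mu_1\le1$. In fact $\mu_1=1$, since otherwise $u_*$ could be continued below $R_*$. A different solution $u_*+\phi$ at $R_*$ would satisfy $\phi>A\phi$, and pairing with $\rho$ rules this out.

At $u_*$ the kernel of $1-A$ is $\mathbb Rh$ and its range is $\rho^\perp$. Moreover $\langle\rho,\partial_RT_R\rangle=-\kappa\ne0$. So the nearby solutions form an analytic curve
$$u=u_*+sh+O(s^2),\qquad R=R_*+R_2s^2+O(s^3).$$
Pairing the second-order terms of the equation with $\rho$ gives $R_2=\chi/(2\kappa)$. Along the curve, $\mathcal E=\mathcal E_*-\kappa s/(2\pi)+O(s^2)$, and the primary branch has $s<0$. By compactness and uniqueness at $R_*$, the curve contains all solutions with $R$ close to $R_*$. Solving for $s$ completes the proof. ∎

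## 4. The secondary branch and the $R\to\infty$ limit

The three parts of Theorem 1.2 are proved in Sections 4.1, 4.3 and 4.4.

### 4.1. Existence

By Lemma 2.1 the Leray–Schauder degree of $1-T_R$ on a large ball is independent of $R$. It is zero, as there are no solutions for small $R$. The primary solution has index $+1$ by Lemma 3.1, so there is another solution.

A secondary solution with $\mu_2<1$ is nondegenerate and has index $-1$. Therefore
$$\text{if all secondary solutions at radius }R\text{ have }\mu_2<1,\text{ there is exactly one.}\tag{4.1}$$

Lemma 2.1 gives $-\mathcal E\le CR$. If $\|u\|_\infty\le R/2$, then $\mu_1\le Ne^{-R/2}$. So for large $R$ a secondary solution satisfies
$$R/2<\|u\|_\infty\le\|K\|_\infty\|L\|_1\le C|\mathcal E|.$$
For bounded $R$ the lower bound on $-\mathcal E$ follows from $L\ge g(-Rc)$. This proves (1).

### 4.2. Symmetry

From now on in this section $K$ is nonincreasing on $(0,\infty)$, as is automatic when it is log-concave. Then
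$$K^-(x,y):=K(x-y)-K(x+y)\ge0\qquad(x,y>0).$$

**Lemma 4.1.** *Every solution $u$ is even and nonincreasing on $(0,\infty)$. The spectral radius $\mu^-$ of $A$ on odd functions is less than $1$.*

*Proof.* We use moving planes in integral form, cf. [CLO]. For $t,x>0$ let
$$D_t(x)=u(t-x)-u(t+x)=\int_0^\infty K^-(x,y)\big(L(t-y)-L(t+y)\big)dy.$$
The function $m(t)=\inf_{x>0}D_t(x)/\sinh x$ is bounded and Lipschitz. We have
$$v(t-x)-v(t+x)=D_t(x)+2R\sinh t\sinh x,$$
so $m(t)\ge-2R\sinh t$ implies $m(t)\ge0$. The first inequality holds for large $t$. By continuity $m(t)\ge0$ for all $t>0$. Applying this also to $u(-\theta)$ proves the first assertion.

On $(0,\infty)$ the function $\phi=-v'$ is positive, and $K^-(f\phi)=\phi-R\sinh\theta<\phi$. Multiply by $\sqrt f$ and pair with a nonnegative top eigenfunction of $\sqrt fK^-\sqrt f$. This gives $\mu^-<1$. ∎

### 4.3. Log-concave kernels

The Markov operator $\mathsf P\phi=A(h\phi)/(\mu_1h)$ is self-adjoint on $L^2(\rho h\,d\theta)$. If $K$ is log-concave, the ratio $K(\theta_2-t)/K(\theta_1-t)$ is nondecreasing in $t$ for $\theta_2>\theta_1$. Consequently $\mathsf P$ preserves nondecreasing functions, as is standard for totally positive kernels [Ka].

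Let $\phi\in C_c^1$ be even, and put $F(\theta)=\int_0^\theta|\phi'|$. Then $F$ is odd and $F\pm\phi$ are nondecreasing. Hence
$$|\mathsf P^k\phi-(\mathsf P^k\phi)(0)|\le|\mathsf P^kF|.$$
The right side has norm $O((\mu^-/\mu_1)^k)$. Such $\phi$ are dense among even functions, so every even eigenvalue of $A$ other than $\mu_1$ has modulus at most $\mu^-$. Thus $\mu_2<1$, and (4.1) proves (2).

**Example.** Suppose that all $a_p\in[\sqrt3/2,1]$, and put $y=1/\cosh\theta$. Then $K=\sum_jk_jy^{2j+1}$ with $k_j\ge0$. Regard the terms as probability weights on $j$. Then
$$(\log K)''\le4(1-y^2)\,\mathbb Ej^2-y^2\,\mathbb E(2j+1).$$
The law of $j$ is a mixture of geometric laws with ratios $q=(1-a_p^2)y^2$. For each of these the right side is nonpositive, because $4q(1-y^2)\le y^2(1-q)$. So $K$ is log-concave.

### 4.4. The tropical limit

Take secondary solutions with $R\to\infty$. Then $U_R=u/R$ satisfies $\frac12\le\|U_R\|_\infty\le C$. Along a subsequence it converges uniformly, with derivatives, to a solution of
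$$U=K*W_+,\qquad W=U-c,\qquad W_+\ne0 .$$
By Lemma 4.1, $W$ has exactly two zeros $\pm B$, and they are simple. Hence $f\to\mathbf 1_{[-B,B]}$ in $L^1$, and $A$ converges in norm to the corresponding operator $A_\infty$.

Since $A_\infty W_+=W_++c$ on $[-B,B]$, we have $\mu_1(A_\infty)>1$. The argument of Lemma 4.1, with $\phi=-W'$, shows that $K^-$ has norm less than $1$ on $L^2(0,B)$. Let $\phi$ be an even eigenfunction with eigenvalue $\mu\ge1$ and $\phi(B)\ge0$. Differentiating its equation gives
$$-\phi'=\phi(B)\,(\mu-K^-)^{-1}K^-(\cdot,B)\ge0\quad\text{on }(0,B).$$
So $\phi\ge0$ on $[-B,B]$, and $\phi$ is the top eigenfunction. Thus $\mu_2(A_\infty)<1$. The sequence was arbitrary, so by (4.1) the secondary solution is unique and continuous in $R$ for large $R$.

Fix one limit $U$. Write $W_R=U_R-c$ and
$$L/R=(W_R)_++m_R,\qquad m_R=R^{-1}g(-R|W_R|).$$
While $U_R$ is close to $U$, the zeros of $W_R$ are uniformly transverse and $\|m_R\|_1=O(R^{-2})$. Hence
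$$(1-A_\infty)(U_R-U)=O\big(\|U_R-U\|_\infty^2+R^{-2}\big),$$
which gives $U_R-U=O(R^{-2})$. By continuity this holds for all large $R$.

Substituting $c=K*W_+-W$, we find
$$\langle c,L/R\rangle=\langle c,W_+\rangle+\int\big(W_+W_R-W(W_R)_+\big)-\langle W-W_R,m_R\rangle-\langle W_R,m_R\rangle .$$
The integral is $O(R^{-6})$, since its integrand vanishes where $W$ and $W_R$ have the same sign. The next term is $O(R^{-4})$. In the last term, use $x=W_R$ as the variable near each zero. As $xg(-R|x|)$ is odd, this term is also $O(R^{-4})$. This proves (3), with $e_\infty=-\langle c,W_+\rangle/2\pi$. ∎

## 5. The $E\to\infty$ limit and the Hagedorn density

In this section $R=R_*$, and $v,L,f,h,\rho,A$ refer to $u_*$. These functions are even, by uniqueness. We put
$$\lambda=\ell/2\pi,\qquad H=\Phi*\rho,\qquad\sigma=f(1-f)h .$$
Then $H'=h\asymp e^{-|\theta|}$, $h^{(j)}=O(h)$ and $v^{(j)}=O(e^{|\theta|})$. The functions $f,L,\sigma$ and their derivatives are $O(e^{-Rc/2})$. The symbol $\tilde O(X)$ means $O(X\log^pE)$ for some constant $p$.

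The counting function of an $n$-particle state is
$$Z(\theta)=\lambda\sinh\theta+\sum_k\Phi(\theta-\theta_k).$$
Equation (1.2) says that $I_j=Z(\theta_j)$ lies in $\mathbb Z+\nu$, where $\nu\in\{0,\frac12\}$ and $\nu\equiv\frac{n-1}2 \pmod 1$. For given $I_j$ these are the critical point equations of a strictly convex proper function, as in [YY]. Since $Z$ is increasing, states correspond bijectively to $n$-element subsets $\mathbf I\subset\mathbb Z+\nu$. Note that $\sum I_j=\lambda\sum\sinh\theta_j$.

Write $E(\mathbf I)$ for the energy. The TBA equation gives the exact identity
$$w(\mathbf I):=e^{\ell\mathcal E_*-RE(\mathbf I)}=\exp\Big(\sum_jv(\theta_j)-\int L\,dZ\Big).\tag{5.1}$$

**Proposition 5.1.** *For $\varphi\in C_c(\mathbb R)$,*
$$\lim_{E\to\infty}E^{3/2}\sum_{\mathbf I}w(\mathbf I)\,\varphi(E(\mathbf I)-E)=\frac{\lambda\kappa^{3/2}}{\sqrt{2\pi\chi}}\int\varphi .$$

The constant equals $\ell\beta/(2\sqrt\pi)$. Only finitely many states lie below a given energy. So Theorem 1.3 follows by approximating $e^{Rx}\mathbf 1_{[-k,0]}(x)$ by functions $\varphi$, and summing the resulting bound for unit intervals over the energies below $E-k$. The proof of the proposition occupies Sections 5.1–5.6.

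### 5.1. Concentration

Let $M(\theta)$ be the number of rapidities not exceeding $\theta$.

**Lemma 5.2.** *Outside a set of total weight $O(E^{-10})$, the states with $E(\mathbf I)\le2E$ satisfy*
$$\cosh\theta_j\le2\log^5E,\qquad\sup_\theta\Big|M(\theta)-n\int_{-\infty}^\theta\rho\Big|=\tilde O(\sqrt E).$$

*Proof.* These states have $n\le2E$ and $|\theta_j|\le\log4E$. The function $Z-\lambda\sinh$ is holomorphic and $O(E)$ in a fixed strip. Cover the interval $|\theta|\le1+\log4E$ by $O(\log E)$ small discs. At each centre, round the first $O(\log E)$ Taylor coefficients to a suitable negative power of $E$. This divides the states into $\exp O(\log^3E)$ classes. Within a class $n$ is constant, and the counting functions agree to $E^{-4}$ in $C^1$ on the interval.

Fix a class and one of its counting functions $\tilde Z$. Let $\tilde{\mathbb P}$ be the law of the random set containing each $I\in\mathbb Z+\nu$ independently with probability $f(\tilde Z^{-1}I)$. Then
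$$\tilde{\mathbb P}(\mathbf I)=\exp\Big(\sum_{I\in\mathbf I}v(\tilde Z^{-1}I)-\sum_{I\in\mathbb Z+\nu}L(\tilde Z^{-1}I)\Big).$$
The last sum differs from $\int L\,d\tilde Z$ by at most the total variation of $L$. In our class $\tilde Z^{-1}I_j=\theta_j+O(E^{-4})$, and $v'=O(E)$ at these points. So (5.1) gives $w\le C\tilde{\mathbb P}$ on the class.

The probability of occupying any $I$ with $\cosh\tilde Z^{-1}I>\log^5E$ is $O(Ee^{-R\log^5E/2})$. There are $O(E)$ other sites. We apply Hoeffding's inequality to their partial sums, with deviation $\sqrt E\log^3E$. Outside probability $e^{-\log^4E}$ we obtain the bound on $\theta_j$, and
$$M(\theta)=\int_{-\infty}^\theta f\,dZ+\tilde O(\sqrt E)\quad\text{uniformly in }\theta.\tag{5.2}$$
The exceptional weight, summed over all classes, is $O(E^{-10})$.

Put $y=K*dM=Z'-\lambda c$. Integration by parts and (5.2) give $(1-A)y=\tilde O(\sqrt E)$ in $C_b$. Hence $y=th+\tilde O(\sqrt E)$ for some $t\in\mathbb R$. Substitute this in (5.2). Letting $\theta\to\infty$ shows that $t=n+\tilde O(\sqrt E)$. ∎

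### 5.2. The reference measure

Let $J=\{\cosh\theta\le3\log^5E\}$. For $n\asymp E$, the *sites* are the points $I\in(\mathbb Z+\nu)\cap nH(J)$, and we put $t_I=H^{-1}(I/n)$. Let $\mathbb P_n$ occupy the sites independently with probabilities $f(t_I)$. For a set of sites $\mathbf I$ define
$$\xi=\frac1{\sqrt n}\sum_I\big(\mathbf 1_{I\in\mathbf I}-f(t_I)\big)\delta_{t_I},\qquad Q=\sum_{I\in\mathbf I}I,\qquad s=\frac Q{\lambda\sqrt n}.$$
If $F,F',F''=O(e^{-Rc/3})$, the Euler–Maclaurin formula gives
$$\sum_IF(t_I)=n\langle F,h\rangle+o(1).\tag{5.3}$$
For partial sums the error is $O(1)$.

Let $\mathcal G$ be the event $\sup_\theta|\xi((-\infty,\theta])|\le\log^pE$. We call $\mathbf I$ *good* if it lies in $\mathcal G$ and
$$|\mathbf I|=n,\qquad|s|\le\log^pE,\qquad|\kappa n-E|\le\sqrt E\log^pE.$$

Consider a state as in Lemma 5.2 with energy $E+O(1)$. Integration by parts gives
$$E=\kappa n+\tilde O(\sqrt E),\qquad Q=\tilde O(\sqrt n),\qquad Z=nH+\tilde O(\sqrt n)\ \text{on }J.$$
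Since $1/h=\tilde O(1)$ on $J$, its quantum numbers are sites and $t_{I_j}=\theta_j+\tilde O(n^{-1/2})$. So all these states are good for a large enough $p$, which we now fix. We also need a converse.

**Lemma 5.3.** *For every good $\mathbf I$ we have $\theta_j-t_{I_j}=\tilde O(n^{-1/2})$.*

*Proof.* Write $t_j=t_{I_j}$ and $d_j=\theta_j-t_j$. Goodness gives $\sum_k\Phi(t_j-t_k)=I_j+\tilde O(\sqrt n)$. Therefore
$$\lambda\sinh\theta_j+\sum_k\big[\Phi(t_j-t_k+d_j-d_k)-\Phi(t_j-t_k)\big]=\tilde O(\sqrt n).$$

Choose $j$ with $d_j$ maximal. As $\sum\sinh\theta_k=\tilde O(\sqrt n)$, some $\theta_k\ge-1$. Hence $\theta_j\ge-1-|J|$, and $\sinh\theta_j\ge-\tilde O(1)$. By (1.4), each bracket is at least $C^{-1}e^{-|J|}\min(d_j-d_k,1)$. It follows that
$$\sum_k\min(d_{\max}-d_k,1)=\tilde O(\sqrt n).$$
Adding the analogous estimate for $d_{\min}$ gives $d_{\max}-d_{\min}=\tilde O(n^{-1/2})$. Finally,
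$$\sum\sinh\theta_k=\cosh d_1\sum\sinh(\theta_k-d_1)+\sinh d_1\sum\cosh(\theta_k-d_1).$$
The first two sums are $\tilde O(\sqrt n)$ and the third is at least $n$. So $d_1=\tilde O(n^{-1/2})$. ∎

### 5.3. The quadratic form

Let $\mathcal X$ be the Sobolev space with norm $\|\phi\|^2=\int(\phi^2+\phi'^2)c^{-6}$, and write $\|\cdot\|_*$ for the norm of its dual. Then $\|\delta_t\|_*\le Ce^{3|t|}$, and $\|\xi\|_*=\tilde O(1)$ on $\mathcal G$.

The inclusion of $\mathcal H=L^2(d\theta/\sigma)$ in $\mathcal X^*$ is Hilbert–Schmidt. So there is a centred Gaussian measure $\gamma$ on $\mathcal X^*$ with $\int\langle\xi,\phi\rangle^2d\gamma=\langle\sigma,\phi^2\rangle$, and its Cameron–Martin space is $\mathcal H$.

The operators $A$ and $A^\sharp z=\Phi*(fz')$ on $\mathcal X$ are trace class, as is $\Phi*\colon\mathcal H\to\mathcal X$. Indeed, after conjugation by the weights, the integral kernels involved are Schwartz functions.

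Choose $b\in C_c^\infty$ with $\langle\rho,b\rangle=1$ and $\langle\rho,b'\rangle=-1$. Given $(\xi,s)\in\mathcal X^*\oplus\mathbb R$, define $(z,\tau)\in\mathcal X\oplus\mathbb R$ by
$$(1-A)z-\tau b=\Phi*\xi,\qquad\langle fc,z\rangle+\tau=\langle\xi,\sinh\rangle-s.\tag{5.4}$$
Denote the operator on the left by $\mathcal L$. Pairing the first equation with $\rho$ gives $\tau=\langle\xi,H\rangle$. On the kernel of $\mathcal L$ we therefore have $\tau=0$ and $z\in\mathbb Rh$, and then $z=0$ because $\kappa\ne0$. So $\mathcal L$ is invertible.

The first equation also bounds $z$ in $C_b^1$. Thus $v'z/h\in\mathcal X$, and
$$\Lambda(\xi,s)=-\langle\xi,v'z/h\rangle-\tfrac12\langle\sigma,(v'z/h)^2\rangle$$
is a continuous quadratic form on $\mathcal X^*\oplus\mathbb R$.

**Lemma 5.4.** *Uniformly for good $\mathbf I$,*
$$w(\mathbf I)=\mathbb P_n(\mathbf I)\,e^{\Lambda+o(1)},\qquad RE(\mathbf I)=R\kappa n-\sqrt n\langle\xi,v\rangle-\Lambda+\ell\mathcal E_*+o(1).$$

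*Proof.* Write $Z=nH+\sqrt n\,\zeta+\lambda\sinh$. By Lemma 5.3, $\zeta$ and each of its derivatives are $\tilde O(1)$ on $\mathbb R$. The function $\vartheta=Z^{-1}\circ nH$ sends $t_j$ to $\theta_j$, and
$$\vartheta(t)=t-\frac{\zeta(t)}{\sqrt n\,h(t)}+\tilde O(n^{-1})\quad\text{in }C^1(J).$$
Let $F$ be one of $\Phi(\theta-\cdot)$, $K(\theta-\cdot)$, $\sinh$. Taylor expansion and (5.3) give, uniformly in $\theta$,
$$\sum_jF(\theta_j)=n\langle\rho,F\rangle+\sqrt n\big(\langle\xi,F\rangle-\langle fF',\zeta\rangle\big)+\tilde O(1).$$
These identities say that $(\zeta,0)$ solves (5.4) up to $\tilde O(n^{-1/2})$ in $C_b^1\oplus\mathbb R$. Hence $\zeta=z+\tilde O(n^{-1/2})$ in $C_b^1$, and
$$\alpha:=v\circ\vartheta-v=-n^{-1/2}v'z/h+\tilde O(n^{-1})\quad\text{in }C^1(J).$$

Changing variables gives $\int L\,dZ=n\int_Jg(v+\alpha)h+o(1)$. We expand $g$ to second order, and use $\sum\alpha(t_j)-n\int_J\rho\alpha=\sqrt n\langle\xi,\alpha\rangle+o(1)$. Then (5.1) becomes
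$$\log w=\sum_jv(t_j)-n\langle L,h\rangle+\Lambda+o(1).$$
By (5.3), the first two terms equal $\log\mathbb P_n(\mathbf I)+o(1)$. They also equal $\sqrt n\langle\xi,v\rangle-R\kappa n+o(1)$, because
$$\langle L,h\rangle=\langle K*L,\rho\rangle=\langle v,\rho\rangle+R\kappa.\qquad∎$$

### 5.4. Cancellation of determinants

Define $\Psi(\xi,s)=(\eta,\langle\xi,1\rangle)$, where $\eta=\xi+f'z$. On $\mathcal H\oplus\mathbb R$ this is the identity plus a trace class operator. Since $f'=\sigma v'/h$, on this space we have
$$\Lambda=\tfrac12\|\xi\|_{\mathcal H}^2-\tfrac12\|\eta\|_{\mathcal H}^2.\tag{5.5}$$

**Lemma 5.5.** *We have $\langle\eta,h\rangle=\langle\xi,H\rangle$ and $\det\Psi=1/\kappa$.*

*Proof.* Since $\Phi*(f'z)=Az-A^\sharp z$, the first equation in (5.4) reads
$$(1-A^\sharp)z-\tau b=\Phi*\eta.$$
Differentiate and pair with $\rho$. This gives $\tau=\langle\eta,h\rangle$, which is the first assertion.

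Next add $\varepsilon s$ to the second component of $\Psi$. Factor out the map $(\xi,s)\mapsto(\xi,\langle\xi,1\rangle+\varepsilon s)$, of determinant $\varepsilon$, and apply $\det(1+XY)=\det(1+YX)$. Letting $\varepsilon\to0$ gives
$$\det\Psi=\frac{\det\mathcal L^\sharp}{\det\mathcal L},\qquad\mathcal L^\sharp(z,\tau)=\big((1-A^\sharp)z-\tau b,\ \langle f',z\rangle\big).$$

The operators $A$ and $A^\sharp$ are the two compositions of $\partial_\theta$ with $\Phi*(f\,\cdot)$. So they have the same nonzero spectrum with multiplicities. For some $\Delta\ne0$, as $r\to1$,
$$\det(1-rA)=\det(1-rA^\sharp)\sim\Delta(1-r).$$
Their spectral projections at $1$ are respectively
$$z\mapsto h\,\frac{\langle\rho,z\rangle}{\langle\rho,h\rangle},\qquad z\mapsto H\,\frac{\langle\rho,z'\rangle}{\langle\rho,h\rangle}.$$
Replace $A,A^\sharp$ by $rA,rA^\sharp$, take Schur complements, and let $r\to1$. We obtain
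$$\det\mathcal L=\frac{\Delta\langle fc,h\rangle\langle\rho,b\rangle}{\langle\rho,h\rangle}=\frac{\Delta\kappa}{\langle\rho,h\rangle},\qquad\det\mathcal L^\sharp=\frac{\Delta\langle f',H\rangle\langle\rho,b'\rangle}{\langle\rho,h\rangle}=\frac{\Delta}{\langle\rho,h\rangle}.\qquad∎$$

We recall the change of variables formula for an abstract Wiener space $\mathcal B^*\subset\mathcal H\subset\mathcal B$ with Gaussian measure $\gamma$ [Ku, Chapter II, §5]. If $D\colon\mathcal B\to\mathcal B^*$ is continuous and linear and $1+D$ is invertible, then $1+D$ pushes
$$|\det(1+D)|\,e^{-\langle D\xi,\xi\rangle-\|D\xi\|_{\mathcal H}^2/2}\,\gamma$$
forward to $\gamma$. Apply this to $\Psi$, with a standard Gaussian on the factor $\mathbb R$. It shows that $\Psi$ pushes $e^\Lambda\gamma(d\xi)\,ds$ forward to $\kappa\,\gamma(d\eta)\,dr$. Note that $\langle\eta,h\rangle$ has variance $\chi$ under $\gamma$.

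The functions $1,H,v$ are linearly independent. Disintegrate $\gamma=\int_{\mathbb R^3}\gamma_{\mathbf x}\,d\mathbf x$ according to their pairings with $\xi$, using the Gaussian conditional laws. Comparing the densities of $(\langle\xi,1\rangle,\langle\xi,H\rangle)=(r,\langle\eta,h\rangle)$ at the origin gives
$$\int_{\mathbb R^2}\int e^{\Lambda(\xi,s)}\,\gamma_{(0,0,x)}(d\xi)\,dx\,ds=\frac\kappa{\sqrt{2\pi\chi}} .\tag{5.6}$$
Evaluation at the origin is legitimate. Up to the exponential of a quadratic form, the first density is a Laplace transform on $\mathbb R^2$. It is finite almost everywhere, hence finite and continuous everywhere.

We also need a majorant for $\Lambda$. Call a continuous quadratic form $q\ge0$ on $\mathcal X^*$ *subcritical* if $q\le(\frac12-\varepsilon)\|\cdot\|^2_{\mathcal H}$ on $\mathcal H$ for some $\varepsilon>0$. Choose an orthonormal basis of $\mathcal H$ which is orthogonal in $\mathcal X^*$, and let $\Pi_m$ project onto its first $m$ vectors.

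**Lemma 5.6.** *There are $\varepsilon>0$ and a subcritical $q$ such that*
$$\Lambda(\xi,s)+\varepsilon(\|\xi\|_*^2+s^2)-\tfrac12\langle\xi,1\rangle^2\le q(\xi).$$

*Proof.* Let $q_0(\xi)$ be the supremum of the left side over $s$. By (5.5) and the invertibility of $\Psi$, for small $\varepsilon$ this is a continuous quadratic form. Moreover $q_0\le(\frac12-2c_0)\|\cdot\|_{\mathcal H}^2$ for some $c_0\in(0,\frac14)$. Estimating the cross term gives
$$q_0(\xi)\le(\tfrac12-c_0)\|\Pi_m\xi\|_{\mathcal H}^2+C\|\xi-\Pi_m\xi\|_*^2,$$
with $C$ independent of $m$. For large $m$ the right side is subcritical. ∎

### 5.5. A local limit theorem

For $Q\in n\nu+\mathbb Z$, let $\Omega_Q$ be the event that $|\mathbf I|=n$ and $\sum_{I\in\mathbf I}I=Q$. For $x\in\mathbb R$ put $y=\sqrt n(\langle\xi,v\rangle-x)$.

**Lemma 5.7.** *Let $E\to\infty$ with $n\asymp E$.*

(a) *There is $C$ such that for every subcritical $q$,*
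$$\limsup\ \sup_{Q,x}\ n^{5/2}\,\mathbb E_n\big[e^{q(\xi)};\ \Omega_Q\cap\mathcal G,\ |y|\le1\big]\le C\int e^q\,d\gamma .$$

(b) *Suppose $Q=O(\sqrt n)$ and $x\to x_0$. The law of $(\xi,y)$ under $n^{5/2}\mathbb P_n$, restricted to $\Omega_Q\cap\mathcal G$, converges to $\gamma_{(0,0,x_0)}\otimes dy$ against bounded continuous functions with bounded support in $y$.*

*Proof.* Consider any product measure whose occupation probabilities are within a factor $1+o(1)$ of those of $\mathbb P_n$. Put $\omega_I=k_1+k_2(I-\nu)+k_3v(t_I)$. For $|k_1|,|k_2|\le\pi$ and bounded $k_3$ we claim that
$$\Big|\mathbb E\exp\Big(i\sum_{I\in\mathbf I}\omega_I\Big)\Big|\le\exp\big(-c_0n\min(1,\ k_1^2+n^2k_2^2+k_3^2)\big).\tag{5.7}$$
The left side is at most $\exp\big(-c_1\sum_{|t_I|\le1}\operatorname{dist}(\omega_I,2\pi\mathbb Z)^2\big)$. Recall that $I=nH(t_I)$. The analytic functions $1,H,v$ are linearly independent on $[-1,1]$. There are three cases.

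- If $n|k_2|$ is large, consecutive phases differ by $k_2+O(1/n)$. So a fixed proportion of them stay away from $2\pi\mathbb Z$.
- If $(k_1,nk_2,k_3)$ lies in a compact set avoiding $0$, the sum divided by $n$ converges uniformly to a positive integral.
- Near $0$ the claim follows from positivity of the Gram matrix of $1,H,v$.

This proves (5.7). Now majorise $\mathbf 1_{[-1,1]}$ by a function with compactly supported Fourier transform. Fourier inversion gives
$$\mathbb P(\Omega_Q,\ |y|\le1)\le Cn^{-5/2}.\tag{5.8}$$

For (a), let $G$ be a centred Gaussian process, linear in $\xi$, with variance $2q(\xi)$. The variables $G(\delta_{t_I})$ have variance $\tilde O(1)$. For $\xi$ in $\mathcal G$, weighting by $e^{G(\xi)-q(\xi)}$ shifts their means by $\tilde O(1)$. Let $\Gamma$ be the event that they are all bounded by a sufficiently high power of $\log E$. Then on $\mathcal G$,
$$e^{q(\xi)}\le2\,\mathbb E_G[e^{G(\xi)};\Gamma].$$

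For fixed $G$ in $\Gamma$, the measure $e^{G(\xi)}\mathbb P_n$ is a multiple of a product measure as above. Its mass is $\exp(\frac12\operatorname{Var}_nG(\xi)+o(1))$, because the cubic remainder is $\tilde O(n^{-1/2})$. Apply (5.8) and average over $G$. The result is at most $Cn^{-5/2}\int e^qd\gamma^{(n)}$, where $\gamma^{(n)}$ is the centred Gaussian measure with the covariance of $\xi$.

These covariances are Riemann sums converging in trace norm to $\int\sigma(t)\,\delta_t\otimes\delta_t\,dt$. As $q$ is subcritical, the integrals converge to $\int e^qd\gamma<\infty$. This proves (a).

For (b), Hoeffding's inequality shows that the complement of $\mathcal G$ is negligible. Test against $e^{i\langle\xi,\psi\rangle}$, with $\psi\in C_c^\infty$, times a function of $y$ with compactly supported Fourier transform. This changes $\omega_I$ by $O(n^{-1/2})$, so (5.7) persists with other constants and a constant prefactor.

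Rescale $(k_1,k_2,k_3)$ by $(n^{-1/2},n^{-3/2},n^{-1/2})$ in the inversion formula. The central limit theorem and dominated convergence give the asserted limit, since $\langle\xi,1\rangle$ and $\langle\xi,H\rangle$ tend to $0$ on $\Omega_Q$.

It remains to check tightness in $\mathcal X^*$. Apply (a) to $q=\varepsilon\|\xi\|_*^2+k\|\xi-\Pi_m\xi\|_*^2$ with $\varepsilon$ small and fixed. For any $k$ we can choose $m$ so that $q$ is subcritical and $\int e^qd\gamma$ is bounded independently of $k$. This gives tightness. ∎

### 5.6. Summation

We can now prove Proposition 5.1. Take $x=R(\kappa n-E)/\sqrt n$. By Lemmas 5.2 and 5.4, the sum in the proposition equals, up to $O(E^{-10})$,
$$\sum_{n,Q}\mathbb E_n\Big[e^{\Lambda+o(1)}\,\varphi\Big(\frac{\ell\mathcal E_*-y-\Lambda}R+o(1)\Big);\ \Omega_Q\cap\mathcal G\Big].$$
Here $(n,Q)$ runs over the values allowed for good sets.

Consider the contribution of $k-1\le\|\xi\|_*^2+s^2<k$. On the support of $\varphi$, all of $\Lambda,y,x,s$ are then $O(k)$. This leaves $O(k^2E)$ pairs $(n,Q)$ and $O(k)$ unit intervals for $y$. By Lemmas 5.6 and 5.7(a), the contribution is
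$$O(k^3e^{-\varepsilon k}E^{-3/2}).$$
We may therefore insert a continuous cutoff in $\|\xi\|_*^2+s^2$, and remove it after taking the limit.

With the cutoff in place, $x$ and $s$ are bounded and $n\sim E/\kappa$. Lemma 5.7(b) applies uniformly, and the integral over $y$ equals $R\int\varphi$. The values of $x$ and $s$ have asymptotic spacings $R\kappa/\sqrt n$ and $1/(\lambda\sqrt n)$. So the sum over $(n,Q)$ is a Riemann sum for (5.6). After removing the cutoff, its value up to $o(E^{-3/2})$ is
$$n^{-5/2}\cdot R\int\varphi\cdot\frac{\sqrt n}{R\kappa}\cdot\lambda\sqrt n\cdot\frac\kappa{\sqrt{2\pi\chi}}\ \bigg|_{n=E/\kappa}=\frac{\lambda\kappa^{3/2}}{\sqrt{2\pi\chi}}\,E^{-3/2}\int\varphi .$$
This proves Proposition 5.1, and with it Theorem 1.3. ∎
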